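# A short proof of the uniform central limit theorem for excursion areas of random spherical harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci and Wigman proved a central limit theorem, uniform in the level, for the area on which a Gaussian spherical harmonic lies below a given level. Their proof uses Hermite expansions, asymptotics of Wigner $3j$ symbols and chaining. We give a short proof that uses none of these: the supremum of the error term is bounded by the $L^1$ norm of its Fourier transform, and the second moment of that transform is explicit. The same estimate gives their partial-sum theorem and the optimal order of the uniform error.

## 1. Introduction

Let $\sigma$ be the uniform probability measure on $\mathbb S^2$. Let $l\ge1$, $N=2l+1$ and $\lambda=l(l+1)$. Take a real $L^2(\sigma)$-orthonormal basis $Y_1,\dots,Y_N$ of the spherical harmonics of degree $l$, and independent standard Gaussians $\xi_1,\dots,\xi_N$. The random spherical harmonic is
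$$f_l=N^{-1/2}\sum_{j=1}^N\xi_jY_j .$$
By the addition theorem, $\mathbb E f_l(x)f_l(y)=P_l(x\cdot y)$, where $P_l$ is the Legendre polynomial with $P_l(1)=1$.

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put
$$F_l(z)=\sigma\{f_l\le z\},\qquad G_l(z)=4\pi\sqrt l\,\bigl(F_l(z)-\Phi(z)\bigr).$$
Thus $4\pi F_l(z)$ is the area of $\{f_l\le z\}$.

**Theorem 1** (Marinucci–Wigman [MW1, Theorem 1.2]). *As $l\to\infty$,*
$$G_l(z)\Rightarrow 2\pi z\phi(z)\,Z,\qquad Z\sim N(0,1),$$
*in $D[-\infty,\infty]$ with the supremum norm.*

The arXiv version of [MW1] prints the limit without the factor $2\pi$. This is a slip of normalization: a factor $(4\pi)^2$ is dropped from the variance of the quadratic term, and a factor $1/2$ from its coefficient. The constant above agrees with the later survey [M, §3.1].

**Previous work.** The proof in [MW1] expands the indicator of $\{f_l\le z\}$ in Hermite polynomials. It bounds the terms of order at least three through Wigner $3j$ symbols and Stirling's formula. It then obtains uniformity in $z$ by the chaining argument of Dehling and Taqqu [DT].

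Later work estimates Legendre moments by Hilb's asymptotics [MW2] and gives rates of convergence at a fixed level [MR]; see [M]. For eigenfunctions of unit norm, [CMR] proves a bound of order $l^{-1/3}$ uniformly in the level, which does not reach the scale $l^{-1/2}$ of Theorem 1. I know of no proof of the uniform theorem other than the original.

**What is new.** The contribution is the proof in Section 2. It needs no expansion of indicators, no partition of the levels, no smoothing or truncation parameter, and no asymptotics of special functions.

Apart from textbook facts, it uses one pointwise inequality, due to Martin [Mt]:
$$|P_l(\rho)|\le\bigl(1+\lambda(1-\rho^2)\bigr)^{-1/4},\qquad -1\le\rho\le1. \tag{1}$$
For completeness, Section 3 derives (1) from Legendre's equation. Section 4 is not needed for Theorem 1. It deduces the second theorem of [MW1] and sharpens the uniform error bound given there.

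**Sources of the ideas.** That the quadratic term dominates is the insight of [MW1]. Studying an occupation measure through the second moment of its Fourier transform goes back to Berman [Be]. Characteristic functions are also a standard tool in randomized central limit theorems; see [BCG]. Identity (5) below is a generating-function form of the classical covariance formula for Hermite polynomials.

## 2. Proof of Theorem 1

The $Y_j$ are orthonormal and orthogonal to constants, so
$$\int f_l\,d\sigma=0,\qquad h_l:=\int(f_l^2-1)\,d\sigma=\frac1N\sum_{j=1}^N(\xi_j^2-1). \tag{2}$$
Since $\operatorname{Var}\xi_j^2=2$ and $2l/N\to1$, the classical central limit theorem gives $\sqrt l\,h_l\Rightarrow Z$.

Define
$$R_l=F_l-\Phi-\tfrac12h_l\phi',\qquad\text{so that}\qquad G_l(z)=-2\pi z\phi(z)\sqrt l\,h_l+4\pi\sqrt l\,R_l(z). \tag{3}$$
The map $c\mapsto c\,z\phi(z)$ is continuous for the supremum norm, and $Z$ is symmetric. By Slutsky's lemma it therefore suffices to prove that
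$$\mathbb E\|R_l\|_\infty^2=o(1/l).$$
We do so in terms of
$$\mu_q=\frac12\int_{-1}^1P_l(\rho)^q\,d\rho,\qquad M_l=\sup_{q\ge3}\,(q+1)|\mu_q| .$$

### Step 1. The Fourier transform of $R_l$

The function $R_l$ is right-continuous, has bounded variation and vanishes at $\pm\infty$. It is integrable because $f_l$ is bounded. Write $\widehat R_l(t)=\int e^{itz}R_l(z)\,dz$. Integration by parts and (2) give
$$-it\,\widehat R_l(t)=\int e^{itf_l}\,d\sigma-e^{-t^2/2}\Bigl(1-\frac{t^2}2h_l\Bigr)=\int g_t(f_l)\,d\sigma, \tag{4}$$
where
$$g_t(X)=e^{itX}-e^{-t^2/2}\Bigl(1+itX-\frac{t^2}2(X^2-1)\Bigr).$$
The last bracket is the Taylor polynomial of degree two of $t\mapsto e^{itX+t^2/2}$ at $t=0$.

### Step 2. Its second moment

Let $X,Y$ be jointly Gaussian standard variables with correlation $\rho$. For real $a,b$, the Gaussian characteristic function gives
$$\mathbb E\Bigl[e^{iaX+a^2/2}\;\overline{e^{ibY+b^2/2}}\Bigr]=e^{ab\rho}.$$
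Subtract from each side its Taylor polynomial of degree two in $a$, and then do the same in $b$. Differentiation under the expectation is allowed because $X$ and $Y$ have moments of all orders.

On the left, the two factors become $e^{a^2/2}g_a(X)$ and $e^{b^2/2}\overline{g_b(Y)}$. On the right, the first three terms of the exponential series disappear. Taking $a=b=t$, we get
$$\mathbb E\bigl[g_t(X)\overline{g_t(Y)}\bigr]=e^{-t^2}\sum_{q\ge3}\frac{t^{2q}}{q!}\rho^q. \tag{5}$$

Apply this with $X=f_l(x)$, $Y=f_l(y)$ and $\rho=P_l(x\cdot y)$, and integrate over $x$ and $y$. Under $\sigma\otimes\sigma$, the scalar product $x\cdot y$ is uniform on $[-1,1]$. So (4) and Fubini's theorem give
$$t^2\,\mathbb E|\widehat R_l(t)|^2=e^{-t^2}\sum_{q\ge3}\frac{t^{2q}}{q!}\mu_q\le M_l\,e^{-t^2}\sum_{q\ge3}\frac{t^{2q}}{(q+1)!}.$$
By termwise comparison, the last sum is at most $t^2e^{t^2}$ and also at most $t^{-2}e^{t^2}$. Hence
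$$\mathbb E|\widehat R_l(t)|^2\le M_l\min(1,t^{-4}),\qquad t\ne0. \tag{6}$$

### Step 3. Fourier inversion

By Minkowski's integral inequality and (6),
$$\bigl(\mathbb E\|\widehat R_l\|_{L^1}^2\bigr)^{1/2}\le\sqrt{M_l}\int_{\mathbb R}\min(1,t^{-2})\,dt=4\sqrt{M_l}.$$
Whenever $\widehat R_l$ is integrable, the inversion formula holds for almost every $z$. It then holds for every $z$, because both sides are right-continuous. Thus $\|R_l\|_\infty\le\|\widehat R_l\|_{L^1}/(2\pi)$, and
$$\mathbb E\|R_l\|_\infty^2\le\frac4{\pi^2}M_l. \tag{7}$$

### Step 4. The size of $M_l$

By (1) and the inequality $1-\rho^2\ge1-|\rho|$,
$$|\mu_q|\le\frac1\lambda\int_0^\lambda(1+r)^{-q/4}\,dr\le
\begin{cases}4\lambda^{-3/4},&q=3,4,\\[4pt] \dfrac{4}{(q-4)\lambda},&q\ge5.\end{cases} \tag{8}$$
Hence $M_l\le24\lambda^{-3/4}\le24\,l^{-3/2}$, and (7) gives
$$\mathbb E\|R_l\|_\infty^2\le10\,l^{-3/2}=o(1/l).$$
This proves Theorem 1. ∎

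Step 3 also shows that $G_l$ is almost surely continuous. It is therefore a Borel random element of the separable space $C[-\infty,\infty]$, and the supremum norm causes no measurability problem.

## 3. Proof of Martin's inequality

We use Sonin's classical method of a monotone energy [Sz, §7.31]. By parity and continuity it suffices to prove (1) at points $x\in(0,1)$.

Write $P=P_l$ and $s=1-x^2$. Legendre's equation is $(sP')'=-\lambda P$, and at $x=1$ it gives $P'(1)=\lambda/2$. Put
$$A=1+\lambda s,\qquad v=\frac{\lambda s}A=1-\frac1A,\qquad p=sA^{-1/2},\qquad u=A^{1/4}P .$$
We must show that $u^2\le1$. Differentiating twice and using Legendre's equation, we find
$$w:=pu'=A^{-1/4}\Bigl(sP'-\frac{xv}2P\Bigr),\qquad
w'=-A^{-1/4}\Bigl(\lambda+\frac v2+\frac{\lambda x^2}{4A}(5v-4)\Bigr)P .$$
Since $s/A=v/\lambda$ and $x^2/A=1-v-v/\lambda$, the second formula says that
$$pw'=-Qu,\qquad Q=\frac{v^2}4\Bigl(9-5v+\frac{6-5v}\lambda\Bigr).$$
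As $0<v<1$ and $\lambda\ge2$, we have $v^2\le Q\le3v^2$ and
$$\frac{dQ}{dv}=\frac{3v}4\Bigl(6-5v+\frac{4-5v}\lambda\Bigr)>0 .$$
Now $v$ decreases in $x$, so $Q$ does too. The energy $V=u^2+w^2/Q$ therefore satisfies $V'=-w^2Q'/Q^2\ge0$.

As $x\to1$, we have $u\to1$ and
$$\frac wv=A^{-1/4}\Bigl(\frac{AP'}\lambda-\frac{xP}2\Bigr)\to0, \tag{9}$$
so $V\to1$. Hence $u^2\le V\le1$ on $(0,1)$. ∎

## 4. Two further consequences

### Partial sums

**Theorem 2** ([MW1, Theorem 1.3], with the same normalization correction). *Let $f_1,f_2,\dots$ be independent, and let $B$ be a standard Brownian motion. As $L\to\infty$,*
$$W_L(z;r):=\frac1{\sqrt L}\sum_{l\le Lr}G_l(z)\Rightarrow2\pi z\phi(z)B(r)$$
*in the Skorokhod space $D([-\infty,\infty]\times[0,1])$.*

*Proof.* Put $B_L(r)=L^{-1/2}\sum_{l\le Lr}\sqrt l\,h_l$ and $T_n=\sum_{l\le n}\sqrt l\,R_l$. By (3),
$$W_L(z;r)=-2\pi z\phi(z)B_L(r)+4\pi L^{-1/2}\,T_{\lfloor Lr\rfloor}(z).$$
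By (2), the variables $\sqrt l\,h_l$ are independent and centred, their variances tend to $1$, and their fourth moments are bounded. Under these conditions the invariance principle in Lindeberg's form [Bi, §18] gives $B_L\Rightarrow B$. So the first term has the stated limit.

Since $\mathbb Eg_t(X)=0$, formula (4) shows that for $t\ne0$ the independent variables $\widehat R_l(t)$ are centred. Doob's inequality and (6) give
$$\mathbb E\max_{n\le L}|\widehat T_n(t)|^2\le4\min(1,t^{-4})\sum_{l\le L}lM_l .$$
Fourier inversion and Minkowski's inequality, as in Step 3, now give
$$\mathbb E\max_{n\le L}\|T_n\|_\infty^2\le\frac{16}{\pi^2}\sum_{l\le L}lM_l=O(\sqrt L).$$
So the second term tends to zero in probability, uniformly in $(z,r)$. ∎

### The optimal uniform error

Let $S_l=4\pi\sqrt l\,R_l$ be the error term in (3). The chaining argument of [MW1, Lemma 4.2] gives
$$\mathbb P(\|S_l\|_\infty>\varepsilon)\le \frac{C\log^6l}{\varepsilon^3l},\qquad 0<\varepsilon\le1.$$
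The next result improves the right side to $C\log l/(\varepsilon^2l)$, for all $\varepsilon>0$.

**Theorem 3.** *There is an absolute constant $C$ such that $\mathbb E\|S_l\|_\infty^2\le C\,l^{-1}\log l$ for all $l\ge2$.*

*Proof.* By (7) it suffices to show that $M_l=O(\lambda^{-1}\log\lambda)$. The bounds in (8) handle $q\ge5$, and the integral there gives $\mu_4\le\lambda^{-1}\log(1+\lambda)$. Only $\mu_3$ remains.

In the notation of Section 3, Legendre's equation and two integrations by parts over $[-1,1]$ give
$$\lambda^2\int P^3=2\lambda\int sPP'^2=-\frac23\int\frac{\bigl((sP')^3\bigr)'}{s}=\frac43\int xsP'^3 .$$
From $V\le1$ and $Q\le3v^2$ we get $|w/v|\le\sqrt3$. The identity in (9) then yields $|P'|\le3\lambda A^{-3/4}$. Using parity and $\lambda s\le A$, we conclude that
$$|\mu_3|\le\frac4{3\lambda^2}\int_0^1xs|P'|^3\,dx\le36\int_0^1xA^{-5/4}\,dx\le\frac{72}\lambda .$$
This completes the proof. ∎

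The order in Theorem 3 cannot be improved. At any fixed level $z\ne0,\pm\sqrt3$, the fourth Hermite component of $S_l(z)$ is known to have variance of order $l^{-1}\log l$, and it is orthogonal to the other components [M, §3.1].
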